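# Lost in the middle: sharp depth thresholds and an exact U-shape at finite context length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duerinckx, Geshkovski and Rossi proved that, for unnormalised causal attention on the circle, the limiting profile of a mollified retrieval accuracy is U-shaped at small depth. We replace their smallness condition by sharp thresholds. We prove that the accuracy of the finite system itself first decreases and then increases, token by token, and we find its asymptotics uniformly down to the first token. The expansion holds in every dimension, for softmax attention with general weights, and for the unmollified accuracy.

## 1. Previous results and what is new

Language models retrieve information best from the two ends of a prompt [2]. Duerinckx, Geshkovski and Rossi [1] study this effect in the *circle model*

$$
\dot\theta_j=\sum_{k<j}\omega_{jk}\,w'(\theta_j-\theta_k),\qquad w(\theta)=e^{\beta\cos\theta},\qquad 
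\omega_{jk}=\frac{e^{\lambda k/N}\mathbf 1_{k<j}}{\sum_{l=1}^{j-1}e^{\lambda l/N}},
$$

with $N$ independent uniform initial angles. Throughout, $\beta,\lambda>0$. The *hard accuracy* at position $i$ is $\mathbb P(|\theta_N(t)-\theta_i(0)|\le\pi/M)$, where $M\ge2$ is the vocabulary size. The *soft accuracy* replaces the indicator by the periodisation of $e^{-M^2\theta^2/2\pi^2}$.

Put $a_n=n^2I_n(\beta)$ and $a_*=\max_n a_n$. It is shown in [1] that the soft accuracy equals

$$
\text{const}+N^{-1}S_t(i/N)+O\big(N^{-1-\zeta}(i/N)^{-2}\big)\qquad\text{for every }\zeta<1,\tag{1}
$$

where $S_t$ is an explicit Bessel series. The main theorem [1, Theorem 1.3] assumes

$$
ta_*\le\min\{3-\sqrt3,\ 2(1-e^{-\lambda})\}.\tag{2}
$$

It concludes that $S_t(0^+)=\infty$ (primacy), that $S_t'(1)>0$ (recency), and that $S_t$ has a unique global minimiser in $(0,1)$.

To my knowledge this is the best previous result on retrieval accuracy for the nonlinear dynamics. The papers [3, 4, 5] analyse products of attention matrices, and [6] gives conditional criteria for a gradient-based influence. Wang and Zhao [7] treat global fluctuations of sequentially interacting diffusions.

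This paper makes four improvements.

1. **Sharp thresholds.** There is an explicit $t_{\rm rec}$ such that recency fails for $t\ge t_{\rm rec}$, while all three conclusions of [1] hold for all but finitely many $t<t_{\rm rec}$. Exceptional depths can occur, but not when $\lambda\le\log4$. An interior minimum persists exactly until a depth $t_{\rm mid}$, which is asymptotic to $\lambda/(4a_*)$ for large $\lambda$.
2. **The finite system.** In the circle model with $\lambda\le\log 4$ and $N$ large, the soft accuracy is an exactly U-shaped sequence in $i=1,\dots,N-1$ if $t<t_{\rm rec}$. It is strictly decreasing if $t>t_{\rm rec}$. The exact U-shape also holds under (2) for every $\lambda$. Estimate (1) is too weak to compare neighbouring positions.
3. **All positions.** The error in (1) exceeds the main term when $i\le\sqrt N$. We obtain the relative error $O\big(i^{-1}(1+\log(N/i))^{-1/2}\big)$. It tends to zero uniformly in $i$ and gives the optimal exponent $\zeta=1$.
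4. **The full model.** We treat the hard accuracy. We also treat softmax attention on $S^{d-1}$ with depth-dependent matrices, which [1] studies numerically and leaves open.

I use the position variable and Bessel profile of [1], and the idea of controlling correlations by sensitivity to initial data [1, 8]. Conditioning a particle on its predecessors is also used in [7].

## 2. Setting and results

### The model

Let $\mathbb S=S^{d-1}$ with $d\ge2$, and let $X_1,\dots,X_N$ be independent with a common law $f_0$. Set $x_j(0)=X_j$ and $\dot x_1=0$. For $j\ge2$,

$$
\dot x_j=v_t(x_j,\mu_j(t)),\qquad \mu_j(t)=\sum_{k<j}\omega_{jk}\delta_{x_k(t)},\qquad 
v_t(x,\mu)=F_t\Big(x,\int K_t(x,x')\,\mu(dx')\Big).
$$

Here $K_t$ takes values in a Euclidean space and $F_t(x,u)$ is tangent to $\mathbb S$ at $x$. Both are smooth in the spatial variables, with all spatial derivatives jointly continuous in space and $t\in[0,T]$. We cut off $F_t$ outside a neighbourhood of the convex hull of the range of $K$. The two main examples are the following.

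* *Unnormalised attention:* $v(x,\mu)=\nabla_x\int e^{\beta x\cdot x'}\mu(dx')$. For $d=2$ this is the circle model.
* *Softmax attention*, the full dynamics of [1]:
$$
v_t(x,\mu)=\frac{\mathbb E\int e^{\beta\,\mathsf Qx\cdot\mathsf Kx'}P_x^\perp\mathsf Vx'\,\mu(dx')}{\mathbb E\int e^{\beta\,\mathsf Qx\cdot \mathsf Kx'}\mu(dx')}.
$$
The expectation is over uniformly bounded matrices $(\mathsf Q,\mathsf K,\mathsf V)$ whose law depends continuously on $t$.

Let $G(x,\xi)$ be a bounded Borel function. We assume **either** that $\sup_\xi\|G(\cdot,\xi)\|_{C^3}<\infty$, with $f_0$ arbitrary, **or** that $f_0$ has a smooth density. The accuracy and the chance level are

$$
A_N(t,i)=\mathbb E\,G(x_N(t),X_i),\qquad B_N(t)=\int\mathbb E\,G(x_N(t),\xi)\,f_0(d\xi).
$$

### The limiting profile

Let $f_t$ solve $\partial_tf+\operatorname{div}(fv_t(\cdot,f))=0$ with datum $f_0$; existence and uniqueness are classical [9]. Let $\chi_{s,t}$ be the flow of $v_t(\cdot,f_t)$. Define

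$$
L_{s,t}g(x')=\int\nabla(g\circ\chi_{s,t})(x)\cdot
\partial_uF_s\Big(x,\int K_s(x,\cdot)\,df_s\Big)K_s(x,x')\,f_s(dx).
$$

If $f_0$ has a smooth density, integration by parts defines this for bounded $g$. Fix a Sobolev space $\mathcal H=H^r(\mathbb S)\subset C^4$, normed by spherical harmonics. Put $\gamma=\sup_{0\le s\le t\le T}\|L_{s,t}\|_{\mathcal H\to\mathcal H}$. Since $K$ is smooth, $\gamma$ is finite and $\|L_{s,t}G(\cdot,\xi)\|_{\mathcal H}\le C$. Set

$$
b_n(t)=\int f_0(d\xi)\int_{0<s_1<\dots<s_n<t}\big\langle\delta_{\chi_{0,s_1}\xi}-f_{s_1},\ L_{s_1,s_2}\cdots L_{s_n,t}G(\cdot,\xi)\big\rangle\,ds .
$$

Then $|b_n(t)|\le C\gamma^{n-1}t^n/n!$. For $0<\sigma\le1$ put

$$
\kappa=\frac1{e^\lambda-1},\qquad y(\sigma)=\log\frac{e^\lambda-1}{e^{\lambda\sigma}-1},
$$

$$
\Psi_t(y)=\sum_{n\ge0}b_{n+1}(t)\frac{y^n}{n!},\qquad 
S_t(\sigma)=\lambda\kappa e^{\lambda\sigma}\,\Psi_t(y(\sigma)).
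$$

Note that $0\le y(\sigma)-\log(1/\sigma)\le C$. We also use the Bessel series

$$
\phi_\nu(z)=\sum_{n\ge0}\frac{z^n}{n!(n+\nu)!},\qquad 
\phi_\nu'=\phi_{\nu+1}\le\phi_\nu\ \ (z\ge0),\qquad
\phi_\nu(z)\sim\frac{e^{2\sqrt z}}{2\sqrt\pi\,z^{\nu/2+1/4}}\ \ (z\to\infty).\tag{3}
$$

### The isotropic case

Call the model *isotropic* if $f_0$ is uniform, $G$ depends only on $x\cdot\xi$, and the attention is either unnormalised or softmax with $\mathsf Q=\mathsf K=\mathsf V=I$. Then $f_t=f_0$ and $\chi_{s,t}=\mathrm{id}$.

By the Funk–Hecke formula, the kernel $e^{\beta x\cdot x'}$ acts on harmonics of degree $\ell$ by
$$w_\ell=\Gamma(d/2)(2/\beta)^{d/2-1}I_{\ell+d/2-1}(\beta)>0.$$
Integration by parts shows that $L_{s,t}$ acts on them by

$$
a_\ell=\ell(\ell+d-2)w_\ell\quad\text{(unnormalised)},\qquad 
a_\ell=\frac{\ell(\ell+d-2)w_\ell}{\beta w_0}\quad\text{(softmax)}.
$$

Expand $G=\sum_\ell g_\ell P_\ell(x\cdot\xi)$ in zonal polynomials with $P_\ell(1)=1$. The $g_\ell$ grow at most polynomially, and the $a_\ell$ decay superexponentially. Put

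$$
a_*=\max_\ell a_\ell,\qquad g_*=\sum_{\ell:\,a_\ell=a_*}g_\ell,\qquad m_n=\sum_{\ell\ge1}g_\ell a_\ell^n,\qquad 
\Phi(z)=\sum_{n\ge0}\frac{m_{n+1}z^n}{n!(n+1)!}.
$$

Then $\gamma=a_*$, $B_N=g_0$, $b_n=m_nt^n/n!$ and $\Psi_t(y)=t\Phi(ty)$. For the soft accuracy in the circle model, $S_t$ is the profile in (1).

We use two positivity conditions, of which the first implies the second.

* **(P₁)** $g_*>0$, and $g_\ell\ge0$ for all $\ell\ge1$.
* **(P₀)** $g_*>0$, and $s(a):=\sum_{\ell:\,a_\ell>a}g_\ell\ge0$ for all $a>0$.

The soft accuracy has $g_n=\frac{\sqrt{2\pi}}Me^{-\pi^2n^2/2M^2}$ for $n\geq1$, so it satisfies (P₁). So does $G=e^{-|x-\xi|^2}$ in every dimension.

The hard accuracy has $g_n=2\sin(n\pi/M)/(\pi n)$. It satisfies (P₀) for all $M$ when $\beta\le1$. Indeed, the power series gives $I_{n+1}/I_n<\beta/(2n+2)$, so $a_{n+1}/a_n<\beta$. One then applies the Fejér–Jackson inequality, $\sum_{n=1}^k\sin(n\theta)/n>0$ for $0<\theta<\pi$.

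### Results

**Theorem 1 (expansion at all positions).** For every $\varepsilon>0$ there is $C$ such that, for all $1\le i<N$ and $0\le t\le T$,

$$
\big|N\big(A_N(t,i)-B_N(t)\big)-S_t(i/N)\big|\le C\,t\,i^{\varepsilon-1}\,\phi_2\big(\gamma t\,y(i/N)\big).\tag{4}
$$

In the isotropic case (4) holds with $\varepsilon=0$ and $C\le C_0e^{C_0T}$. If in addition (P₀) holds and $t>0$, then

$$
\left|\frac{N(A_N(t,i)-g_0)}{S_t(i/N)}-1\right|\le\frac{C}{i\sqrt{1+t\log(N/i)}}.\tag{5}
$$

In the isotropic case with $g_*\ne0$, for fixed $i\ge1$ and $t>0$,

$$
A_N(t,i)-g_0\sim\frac{\lambda\kappa g_*(a_*t)^{1/4}}{2\sqrt\pi}\cdot\frac{e^{2\sqrt{a_*t\log N}}}{N(\log N)^{3/4}}.\tag{6}
$$

Call a function $S$ *strictly U-shaped* on an interval if there is an interior point $\sigma_*$ with $S'<0$ to its left, $S'>0$ to its right, and $S''(\sigma_*)>0$.

**Theorem 2 (sharp thresholds).** Assume the model is isotropic and satisfies (P$_\nu$), where $\nu\in\{0,1\}$. Define

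$$
t_{\rm rec}=2(1-e^{-\lambda})\frac{m_1}{m_2},\qquad 
t_{\rm mid}=\sup_{0<\sigma<1}\frac{\Phi^{-1}(m_1e^{\lambda(1-\sigma)})}{y(\sigma)} .
$$

The following hold for $t>0$.

* **(a)** $S_t(0^+)=\infty$. The slope $S_t'(1)$ has the sign of $t_{\rm rec}-t$.
* **(b)** $\min S_t<S_t(1)$ if and only if $t<t_{\rm mid}$. The minimiser is unique for all but finitely many such $t$, and it is nondecreasing in $t$. Moreover $t_{\rm rec}\le t_{\rm mid}<\infty$, and $t_{\rm mid}\sim\lambda/(4a_*)$ as $\lambda\to\infty$.
* **(c)** Let $\lambda\le\log(3+\nu)$. If $t<t_{\rm rec}$, then $S_t$ is strictly U-shaped on $(0,1]$. If $t\ge t_{\rm rec}$, then $S_t'<0$ on $(0,1)$.
* **(d)** For any $\lambda$, the profile $S_t$ is strictly U-shaped on $(0,1]$ if $t<t_{\rm rec}$ and $ta_*\le(1+\nu)(1-e^{-\lambda})$.

For the soft accuracy in the circle model, these statements are sharp in two ways.

* **(e)** If $\lambda>\log4$ and $\beta$ is small, then $t_{\rm rec}<t_{\rm mid}$, so the dichotomy in (c) fails.
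* **(f)** There are $M,\beta,\lambda$ and $t<t_{\rm rec}$ for which $S_t$ has at least two global minimisers in $(0,1)$.

For the soft accuracy $m_2<a_*m_1$. Hence (d) already removes $3-\sqrt3$ from (2). Also $a_*t_{\rm rec}\to\infty$ as $\beta\to\infty$, because $a_n/I_0(\beta)\le n^2$ tends to $n^2$. So the gain over (2) is unbounded even at fixed $\lambda$.

Call a finite sequence *U-shaped* if it has the form $\dots>A(i_N-1)>A(i_N)\le A(i_N+1)<A(i_N+2)<\cdots$.

**Theorem 3 (exact shape at finite $N$).** Fix $t>0$ and $0<\delta<1$.

* **(a)** In the general model, suppose $S_t$ is strictly U-shaped on $[\delta,1]$. Then for all large $N$ the sequence $(A_N(t,i))_{\delta N\le i<N}$ is U-shaped, and $i_N/N\to\sigma_*$. If instead $S_t'<0$ on $[\delta,1]$, the sequence is strictly decreasing for all large $N$.
* **(b)** For isotropic unnormalised attention with (P₀), the same holds with $(0,1]$ in place of $[\delta,1]$, for the whole sequence $1\le i<N$.

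**Corollary 4 (general weights).** Theorem 3(a) gives a U-shape in each of the following cases.

* **(a)** Start from an isotropic softmax model whose profile $S_t$ is strictly U-shaped, and fix $\delta<\sigma_*$. Replace the matrices by any depth-dependent random matrices within a sufficiently small distance of $I$.
* **(b)** Take any model for which $c_n=\int\langle\delta_\xi-f_0,L_{0,0}^nG(\cdot,\xi)\rangle f_0(d\xi)$ is positive for $n=1,2$. Take $t$ small and $\delta=e^{-c/t}$, where $c>0$ depends on the model.

**Scope.** Tokens are identically distributed, as in [1, Theorem 1.3]. The correlation equations of [1] also allow position-dependent laws, which I do not treat. For softmax attention, token-by-token monotonicity is not claimed among the first $o(N)$ positions, although (5) applies there in the isotropic case.

## 3. Sensitivity and linear response

Fix $0<\varepsilon\le1/4$. Constants do not depend on $N$, on token indices, or on $t\le T$. Let $\mathcal B=C([0,T];\mathcal H')$. The map $x\mapsto\delta_x\in\mathcal H'$ is $C^3$. Put $p=2$ for isotropic unnormalised attention, and $p=1$ otherwise.

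For $\mu\in\mathcal B$, let $\chi^\mu_t$ be the flow of $v_t(\cdot,\mu(t))$ from time $0$. Causality gives

$$
x_j(t)=\chi_t^{\mu_j}(X_j),\qquad\text{with $\mu_j$ independent of $X_j$}\qquad(j\ge2).\tag{7}
$$

**Lemma 5.** Let $J(\mu)=\int g\circ\chi_t^\mu\,d\mathsf q$. Assume either that $\|g\|_{C^3}\le1$ and $\mathsf q$ is a probability measure, or that $\|g\|_\infty\le1$ and $\mathsf q=f_0$ has a smooth density. On the convex set of paths of probability measures,

$$
\|DJ\|\le Ct,\qquad \|D^2J\|+\|D^3J\|\le Ct^p.
$$

If $\mathsf q=f_0$, then $DJ(f)\rho=\int_0^t\langle\rho(s),L_{s,t}g\rangle\,ds$.

*Proof.* The field $v_t$ is smooth in $(x,\mu)\in\mathbb S\times\mathcal H'$, with bounded derivatives. By smooth dependence of ODEs on parameters, the same is true of $\chi_t^\mu$ and its inverse. In the second case it is also true of the density $q_t^\mu$ of $(\chi_t^\mu)_\#f_0$, and there we write $J=\int g\,q_t^\mu$.

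Every derivative of $\chi_t^\mu$ or $q_t^\mu$ that involves $\mu$ vanishes at $t=0$ and has a bounded time derivative. It is therefore $O(t)$.

Suppose $v$ is linear in $\mu$. Differentiate $\partial_t\chi=v(\chi,\mu)$, or $\partial_tq=-\operatorname{div}(qv)$, two or three times in $\mu$. Every term on the right then contains a $\mu$-derivative of $\chi$ or $q$. So the second and third $\mu$-derivatives are $O(t^2)$.

The chain rule gives the bounds on $J$. The formula for $DJ(f)$ is variation of constants for the linearised flow. In the second case it extends from smooth $g$ by density in $L^1$. ∎

Trajectories are defined for all initial data in $\mathbb S^N$, whatever the support of $f_0$. Let $\partial_k$ denote the derivative in $X_k$ along a unit tangent vector. Put

$$
\eta_{jk}=j^{-1}(j/k)^\varepsilon\ \ (j>k),\qquad \eta_{kk}=1,\qquad\eta_{jk}=0\ \ (j<k).
$$

**Lemma 6.** Uniformly over the initial data,

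$$
\|\partial_k\mu_j\|_{\mathcal B}+\|\partial_k\dot\mu_j\|_{\mathcal B}\le C\eta_{jk}\quad(k<j),\qquad 
\|\partial_k\partial_l\mu_j\|_{\mathcal B}\le C\eta_{lk}\eta_{jl}\quad(k<l<j).
$$

*Proof.* Extend the coefficients smoothly off the sphere and use ambient coordinates. Since $\omega_{jm}\le C/j$,

$$
\sum_m\omega_{jm}\eta_{mk}\le C\eta_{jk}.\tag{8}
$$

Differentiating the dynamics gives
$$|\partial_k\dot x_j|\le C|\partial_kx_j|+C\sum_m\omega_{jm}|\partial_kx_m|.$$
Gronwall's inequality for $\max_{j\ge k}|\partial_kx_j|/\eta_{jk}$ yields $|\partial_kx_j|+|\partial_k\dot x_j|\le C\eta_{jk}$.

A second differentiation, together with (8), gives

$$
|\partial_k\partial_l\dot x_j|\le C\big(|\partial_k\partial_lx_j|+\eta_{jk}\eta_{jl}\big)+C\sum_m\omega_{jm}\big(|\partial_k\partial_lx_m|+\eta_{mk}\eta_{ml}\big).
$$

For $k<l$ and every $m$ we have $\eta_{mk}\eta_{ml}\le\eta_{lk}\eta_{ml}$. Also $\partial_k\partial_lx_j$ vanishes at $t=0$, and vanishes identically for $j<l$. Gronwall's inequality now gives $|\partial_k\partial_lx_j|\le C\eta_{lk}\eta_{jl}$. The bounds on $\mu_j$ follow from the chain rule and (8). ∎

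We need a standard covariance bound. Let $Y,Y'$ be $C^1$ Banach-valued functions of independent points of $\mathbb S$, and let $\langle\cdot,\cdot\rangle$ be a bilinear pairing of norm at most one. Then

$$
|\mathbb E\langle Y,Y'\rangle-\langle\mathbb EY,\mathbb EY'\rangle|\le\pi^2\sum_k\sup\|\partial_kY\|\,\sup\|\partial_kY'\|.\tag{9}
$$

To see this, expand both in Doob martingale differences. The cross terms have mean zero, and the $k$-th difference of $Y$ has norm at most $\pi\sup\|\partial_kY\|$.

**Lemma 7.** Let $\bar\mu_j=\mathbb E\mu_j$ and $d_j=\|\bar\mu_j-f\|_{\mathcal B}$. Then $\mathbb E\|\mu_j-\bar\mu_j\|_{\mathcal B}^2\le C/j$ and $d_j\le Cj^{\varepsilon-1}$. In the isotropic case $d_j=0$.

*Proof.* We have $\sum_{k<j}\eta_{jk}^2\le C/j$. By (9) in the Hilbert space $\mathcal H'$, both $\mu_j(0)$ and $\dot\mu_j(t)$ have variance at most $C/j$. Integration in time gives the first bound.

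Let $u_j(t)=\|\mathrm{Law}(x_j(t))-f_t\|_{\mathcal H'}$. For $J$ as in Lemma 5, Taylor's formula gives

$$
|\mathbb EJ(\mu_j)-J(\bar\mu_j)|\le Ct^p/j.\tag{10}
$$

Also $|\chi_t^{\bar\mu_j}-\chi_t^f|\le C\int_0^t\|\bar\mu_j(s)-f_s\|\,ds$. By (7), for $j\ge2$,

$$
u_j(t)\le \frac Cj+C\int_0^t\sum_k\omega_{jk}u_k(s)\,ds.
$$

This is trivial for $j=1$. Since $\sum_k\omega_{jk}k^{\varepsilon-1}\le Cj^{\varepsilon-1}$, Gronwall's inequality gives $u_j\le Cj^{\varepsilon-1}$, and the same bound for $d_j$. In the isotropic case every $x_j(t)$ is uniform by rotational symmetry. ∎

Write $\mathbb E^\xi$ for expectation with $X_i$ fixed to the value $\xi$. The next lemma shows that the response to fixing one token is linear, up to a quadratic error.

**Lemma 8.** For $j>i$ and $J$ as in Lemma 5,

$$
\big|\mathbb E^\xi J(\mu_j)-\mathbb EJ(\mu_j)-DJ(f)(\mathbb E^\xi\mu_j-\bar\mu_j)\big|\le Ct^p\,\eta_{ji}(\eta_{ji}+d_j).
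$$

*Proof.* The left side is at most the oscillation of $\xi\mapsto\mathbb E^\xi[J(\mu_j)-DJ(f)\mu_j]$. So it suffices to bound the derivative of this function, which is
$$\mathbb E^\xi\langle DJ(\mu_j)-DJ(f),\partial_i\mu_j\rangle .$$

By (9) and Lemma 6, replacing both factors by their $\mathbb E^\xi$-means costs at most

$$
Ct^p\Big(\sum_{k<i}\eta_{jk}\eta_{ik}\eta_{ji}+\sum_{i<k<j}\eta_{jk}^2\eta_{ki}\Big)\le Ct^p\eta_{ji}^2 .
$$

Here we used $\sum_{k<i}k^{-2\varepsilon}\le Ci^{1-2\varepsilon}$ and $\sum_{k>i}k^{-1-\varepsilon}\le Ci^{-\varepsilon}$.

The mean of the second factor has norm at most $C\eta_{ji}$. The mean of the first has norm at most

$$
\|\mathbb E^\xi DJ(\mu_j)-\mathbb E\,DJ(\mu_j)\|+\|\mathbb E\,DJ(\mu_j)-DJ(\bar\mu_j)\|+\|DJ(\bar\mu_j)-DJ(f)\|.
$$

By Lemmas 5–7 and Taylor's formula, this is at most $Ct^p(\eta_{ji}+j^{-1}+d_j)$. Finally, $j^{-1}\le\eta_{ji}$. ∎

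## 4. Proof of Theorem 1

Write $W=(\omega_{jk})$, $y_i=y(i/N)$ and $z_i=\gamma ty_i$. Put $\vartheta_i=i^{-1}$ in the isotropic case and $\vartheta_i=i^{\varepsilon-1}$ otherwise.

**Step 1: powers of $W$.** For $k\ge2$ let $h_k=e^{\lambda k/N}/\sum_{l<k}e^{\lambda l/N}$, so that $h_k\asymp1/k$. Let $e_n(i)$ be the $n$-th elementary symmetric polynomial in $h_{i+1},\dots,h_{N-1}$. Summing over paths gives

$$
(W^{n+1})_{Ni}=\omega_{Ni}\,e_n(i),\qquad N\omega_{Ni}=\lambda\kappa e^{\lambda i/N}\big(1+O(1/N)\big).\tag{11}
$$

Let $\Sigma=\sum_{i<k<N}h_k$. Since $\log(1+h_k)=y_{k-1}-y_k$, we have $\Sigma=y_i+O(1/i)$. Counting terms with a repeated index gives

$$
0\le \Sigma^n-n!\,e_n(i)\le\binom n2\Sigma^{n-2}\sum_{i<k<N}h_k^2 .
$$

Put $\bar y=y_i+C$. Omitting terms with negative index, we obtain

$$
e_n(j)\le\frac{\bar y^n}{n!}\quad(j\ge i),\qquad
\Big|e_n(i)-\frac{y_i^n}{n!}\Big|\le\frac Ci\Big(\frac{\bar y^{n-1}}{(n-1)!}+\frac{\bar y^{n-2}}{(n-2)!}\Big).\tag{12}
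$$

By (3), $\phi_\nu(\gamma t\bar y)\le e^{C\gamma t}\phi_\nu(z_i)$. Summing (12) against the bound on $b_n$ gives, for $q=1,2$,

$$
\Lambda_q(i):=\sum_{n\ge0}b_{n+q}(t)e_n(i)=\Psi_t^{(q-1)}(y_i)+O\big(t^2\,i^{-1}\phi_{q+1}(z_i)\big).\tag{13}
$$

**Step 2: a closed system.** Define
$$\rho_j(t)=\mathbb E^\xi\delta_{x_j(t)}-\mathbb E\delta_{x_j(t)},\qquad \rho^\circ(t)=\delta_{\chi_{0,t}\xi}-f_t.$$
Then $\rho_j=0$ for $j<i$, and $(W\rho)_j=\mathbb E^\xi\mu_j-\bar\mu_j$. Define an operator $\Gamma$ on $\mathcal B$ by
$$\langle\Gamma\rho(t),g\rangle=\int_0^t\langle\rho(s),L_{s,t}g\rangle\,ds.$$
We claim that for $j\ge i$,

$$
\rho_j=\mathbf 1_{j=i}\,\rho^\circ+\Gamma(W\rho)_j+r_j,\qquad\|r_j(t)\|_{\mathcal H'}\le Ct^p\tau_j,\tag{14}
$$

where $\tau_i=\vartheta_i$, and $\tau_j=\eta_{ji}(\eta_{ji}+d_j)$ for $j>i$. There are three cases.

* For $j>i$, this is (7) and Lemma 8.
* For $j=i\ge2$, apply (10) with $\mathsf q=\delta_\xi$ and with $\mathsf q=f_0$, and use $|J(\bar\mu_i)-J(f)|\le Ctd_i$.
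* For $j=i=1$, we have $r_1(t)=\rho^\circ(0)-\rho^\circ(t)$. This is $O(t)$, and it vanishes in the isotropic case.

By Lemma 7,

$$
\sum_{j\ge i}\tau_j+N\tau_N\le C\vartheta_i.\tag{15}
$$

**Step 3: solving the system.** Since $W$ is nilpotent, (14) gives

$$
(W\rho)_N=\sum_{n\ge0}\Gamma^n\Big((W^{n+1})_{Ni}\,\rho^\circ+\sum_{i\le j<N}(W^{n+1})_{Nj}\,r_j\Big).
$$

Here $\|\Gamma^nr_j(s)\|\le C\tau_j\gamma^ns^{n+p}/(n+p)!$. Lemma 8 with $g=G(\cdot,\xi)$ gives

$$
\mathbb E^\xi G(x_N(t),\xi)-\mathbb EG(x_N(t),\xi)=\int_0^t\langle(W\rho)_N(s),L_{s,t}G(\cdot,\xi)\rangle\,ds+O(t^p\tau_N).
$$

Integrate against $f_0(d\xi)$. The terms containing $\rho^\circ$ give exactly $\omega_{Ni}\Lambda_1(i)$. By (11), (12) and (15), the terms containing $r_j$ contribute at most

$$
\frac{C\vartheta_i}N\sum_{n\ge0}\frac{\bar y^n}{n!}\,\frac{\gamma^nt^{n+p+1}}{(n+p+1)!}.
$$

Consequently

$$
N\big|A_N(t,i)-B_N(t)-\omega_{Ni}\Lambda_1(i)\big|\le Ct^p\,\vartheta_i\,\phi_{p+1}(z_i).\tag{16}
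$$

Now combine (16), (13) and (11). The $O(1/N)$ in (11) costs at most $CtN^{-1}\phi_1(z_i)$. This is at most $Cti^{-1}\phi_2(z_i)$, because $\phi_1(z)\asymp\sqrt{1+z}\,\phi_2(z)$ and $\sqrt{1+z_i}\le CN/i$. This proves (4).

In the isotropic case the coefficients and $\gamma$ do not depend on $T$. Each use of Gronwall's inequality then costs a factor at most $C_0e^{C_0T}$.

**Step 4: the isotropic consequences.** Dominated convergence gives $m_n/a_*^n\to g_*$. If $g_*\ne0$, it follows that $\Phi(z)\sim g_*a_*\phi_1(a_*z)$. Then (6) follows from (3) and (4).

Under (P₀), Fubini's theorem gives $m_n=n\int_0^{a_*}s(a)a^{n-1}da>0$. Hence $m_n\asymp a_*^n$, and

$$
\Phi(z)\asymp\phi_1(a_*z),\qquad\Phi'(z)\asymp\phi_2(a_*z)\qquad(z\ge0).\tag{17}
$$

Dividing (4) by $S_t(i/N)$ gives (5). ∎

**Remark (the rate is optimal).** For isotropic unnormalised attention, (16) gives $\partial_tA_N(0,i)=m_1\omega_{Ni}$. The $O(1/N)$ term in (11) is asymptotic to $\lambda\coth(\lambda/2)/(2N)$. So if $m_1\ne0$, the factor $i^{-1}$ in (4) cannot be replaced by $o(i^{-1})$.

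**Remark (mollification matters).** For the hard accuracy, some restriction on $\beta$ is needed. By Turán's inequality $I_n^2>I_{n-1}I_{n+1}$, the ratio $a_{n+1}/a_n$ is strictly decreasing in $n$. It tends to $0$ as $\beta\to0$ and to $(1+1/n)^2$ as $\beta\to\infty$. Choose $\beta$ with $a_{M+1}=a_{M+2}$. Then $g_*=g_{M+1}+g_{M+2}<0$. By (6), the first tokens are retrieved below chance level.

## 5. Proof of Theorem 2

Write $\Psi=\Psi_t$. In the decreasing coordinate $y=y(\sigma)\in[0,\infty)$ we have $S_t=\lambda H_t$, where

$$
H_t(y)=(\kappa+e^{-y})\Psi(y).
$$

Differentiating,

$$
H_t'=e^{-y}\Psi'D,\qquad D(y):=1+\kappa e^y-R(y),\qquad R:=\Psi/\Psi'.\tag{18}
$$

By (17), $\Psi'>0$, $\Psi\to\infty$ and $R=O(\sqrt{1+y})$. Thus $D\to+\infty$.

**Part (a).** Primacy follows from $\Psi\to\infty$. The statement on $S_t'(1)$ follows from

$$
D(0)=\frac1{1-e^{-\lambda}}-\frac{2m_1}{tm_2}.
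$$

For (c) and (d) we compare $\Psi$ with a single Bessel mode. Condition (P$_\nu$) makes $\Psi$ a positive mixture of such modes, because

$$
\Phi(z)=\sum_{\ell\ge1} g_\ell a_\ell\,\phi_1(a_\ell z)=\int_0^{a_*}s(a)\,\phi_0(az)\,da.
$$

So $\Psi(y)=\int\phi_\nu(cy)\,\varpi(dc)$ for a finite nonzero positive measure $\varpi$ on $(0,ta_*]$. Put $R_c(y)=\phi_\nu(cy)/(c\,\phi_\nu'(cy))$.

**Lemma 9.** Each $R_c$ is concave on $[0,\infty)$, with $R_c(0)=(\nu+1)/c$ and $R_c'(0)=1/(\nu+2)$. For every $y_0>0$ there is $c\in(0,ta_*]$ such that

$$
R(y_0)=R_c(y_0),\qquad R'(y_0)\le R_c'(y_0).
$$

*Proof.* The product formula for Bessel functions [10, §15.41] reads
$$\phi_\nu(z)=\phi_\nu(0)\prod_n(1+4z/j_{\nu,n}^2),$$
where $j_{\nu,n}$ are the positive zeros of $J_\nu$. Put $s_k=\sum_n(y+j_{\nu,n}^2/4c)^{-k}$. Then $R_c=1/s_1$, and $R_c''=2(s_2^2-s_1s_3)/s_1^3\le0$ by Cauchy–Schwarz. The values at $0$ follow from (3).

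The number $1/R(y_0)$ is a weighted average of the numbers $1/R_c(y_0)$. By the intermediate value theorem, $R(y_0)=R_c(y_0)$ for some $c\in(0,ta_*]$. Choose $\alpha>0$ so that $\psi(y)=\alpha\phi_\nu(cy)$ has the same value and slope as $\Psi$ at $y_0$. Write

$$
\Psi(y)-\psi(y)=\sum_{n\ge0}u_n(y/y_0)^n,\qquad\text{so that}\qquad\sum u_n=\sum nu_n=0.
$$

The coefficient $u_n$ has the sign of $\int(c'/c)^n\varpi(dc')-\alpha$, which is convex in $n$. Hence $\{n:u_n<0\}$ is an interval of integers.

* If it is empty, then all $u_n$ vanish.
* It cannot be a half-line $[n_1,\infty)$, since then $\sum(n-n_1)u_n<0$.
* If it is $[n_1,n_2]$, then $\sum n(n-1)u_n=\sum(n-n_1)(n-n_2)u_n\ge0$.

So $\Psi''(y_0)\ge\psi''(y_0)$. Since $R'=1-\Psi\Psi''/\Psi'^2$, the lemma follows. ∎

**Part (c).** Lemma 9 gives $R'\le1/(\nu+2)$. The hypothesis says $\kappa\ge1/(\nu+2)$. Hence $D'>0$ on $(0,\infty)$. So $D$ has exactly one zero, which is simple, if $D(0)<0$. Otherwise $D>0$ on $(0,\infty)$.

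**Part (d).** Let $y_0>0$ be a zero of $D$, and take $c$ from Lemma 9. The function $D_c=1+\kappa e^y-R_c$ is strictly convex and vanishes at $y_0$. The hypothesis gives $D_c(0)\le0$. Therefore $D'(y_0)\ge D_c'(y_0)>0$. Every zero of $D$ is thus a simple upward crossing. Since $D(0)<0$ and $D\to\infty$, there is exactly one.

**Part (b).** The function $\Phi$ increases from $m_1$ to $\infty$. So $S_t(\sigma)<S_t(1)$ if and only if

$$
t<\tau(\sigma):=\Phi^{-1}(m_1e^{\lambda(1-\sigma)})/y(\sigma).
$$

The function $\tau$ is continuous, with $\tau(0^+)=0$ and $\tau(1^-)=t_{\rm rec}$. This proves the characterisation of $t_{\rm mid}$, and shows $t_{\rm rec}\le t_{\rm mid}<\infty$.

By (3) and (17), $\log\Phi(z)\sim2\sqrt{a_*z}$. Hence $\Phi^{-1}(m_1e^u)/u$, which is bounded near $u=0$, is asymptotic to $u/(4a_*)$ as $u\to\infty$. Since $y(\sigma)\ge\lambda(1-\sigma)$, we get $t_{\rm mid}\le(1+o(1))\lambda/(4a_*)$ as $\lambda\to\infty$. For fixed $\sigma$ we have $\tau(\sigma)\sim\lambda(1-\sigma)/(4a_*)$. Letting $\sigma\to0$ gives the matching lower bound.

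Since $\Phi$ has positive coefficients, $z\Phi'(z)/\Phi(z)$ is strictly increasing: its derivative in $\log z$ is a variance. So $\partial_y\log H_t(y)$ is strictly increasing in $t$. Let $t<t'$, and let $y$ and $y'$ minimise $H_t$ and $H_{t'}$. If $y'>y$, then

$$
H_{t'}(y')/H_{t'}(y)>H_t(y')/H_t(y)\ge1,
$$

which is a contradiction. This proves the monotonicity of minimisers. The intervals spanned by the minimisers at different depths therefore have disjoint interiors. So the set $\mathcal E\subset(0,t_{\rm mid})$ of depths with several minimisers is countable.

By (d), $\mathcal E$ stays away from $0$. By monotonicity, the relevant pairs $(t,y)$ then lie in a compact rectangle, near which $H_t(y)$ is analytic. Thus $\mathcal E$ is definable in the real field with restricted analytic functions. Every such subset of $\mathbb R$ is a finite union of points and intervals [11]. Hence $\mathcal E$ is finite.

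**Part (e).** At $t=t_{\rm rec}$ we have $D(0)=0$ and
$$D'(0)=\kappa-1+\frac{2m_1m_3}{3m_2^2}.$$
Since $a_n/a_1\le\beta^{n-1}$, we have $m_1m_3/m_2^2\to1$ as $\beta\to0$. So $D'(0)\to\kappa-\frac13<0$. For small $\beta$ it follows that $H_t(y)<H_t(0)$ for small $y>0$. Thus $t_{\rm rec}<t_{\rm mid}$.

**Part (f).** Put $\alpha=\pi^2/2M^2$ and $t=6\alpha/(5I_0(\beta))$. Note that $\Psi_t$ does not depend on $\lambda$. Let first $\beta\to\infty$, so that $ta_n\to\frac65\alpha n^2$ from below. Then let $M\to\infty$. Since $|\phi_1(z)|\le e^{2\sqrt{|z|}}$, dominated convergence and Riemann sums give, locally uniformly in $y\in\mathbb C$,

$$
\frac{\Psi(y)}{\Psi(0)}\to\frac{\int_0^\infty x^2e^{-x^2}\phi_1(\frac65x^2y)\,dx}{\int_0^\infty x^2e^{-x^2}dx}
=\sum_{n\ge0}\frac{(3/2)_n}{(2)_n}\frac{(6y/5)^n}{n!}=\mathbb E\,e^{6yZ/5}.
$$

Here $Z$ has the Beta$(\frac32,\frac12)$ law. The logarithmic derivative of the limit equals $9/10$ at $y=0$ and tends to $6/5$ as $y\to\infty$. We can therefore fix $y_1$, then $M$, then $\beta$, so that

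$$
R(0)>11/10,\qquad R(y_1)<1,\qquad\Psi(y_1)>11\,\Psi(0).
$$

Now vary $\kappa\in(0,1/10]$. Throughout this range $D(0)<0<D(y_1)$. So $t<t_{\rm rec}$, and neither $0$ nor $y_1$ is a global minimiser.

At $\kappa=1/10$ we have $H_t>H_t(0)$ on $[y_1,\infty)$. As $\kappa\to0$, (17) gives
$$H_t(\log(1/\kappa))=2\kappa\,\Psi(\log(1/\kappa))\to0,$$
while $H_t\ge e^{-y_1}\Psi(0)$ on $[0,y_1]$. The minima of $H_t$ over $[0,y_1]$ and over $[y_1,\infty)$ are continuous in $\kappa$, so they coincide for some $\kappa$. This gives two interior global minimisers. ∎

## 6. Proofs of Theorem 3 and Corollary 4

The error in Theorem 1 is at least as large as the difference between neighbouring accuracies. To compare neighbours we prove that $A_N$ is smooth as a function of the discrete position. Write $A(i)=A_N(t,i)$ and $\Delta A(i)=A(i+1)-A(i)$.

**Lemma 10.** For $\delta N\le i\le N-4$, we have $|\Delta^3A(i)|\le C_\delta N^{-4}$.

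*Proof.* We may assume $N$ is large. Call positions $i,\dots,i+3$ the *block*, and fill it with four independent tokens $Y_0,\dots,Y_3$ of law $f_0$. We interpolate smoothly between their 24 orderings.

*The interpolated system.* For $\zeta=(\zeta_{ab})_{a\ne b}\in[0,1/N]^{12}$, put

$$
E_b(\zeta)=\exp\Big(\lambda\Big(\frac iN+\sum_{c\ne b}\zeta_{bc}\Big)\Big).
$$

Define a particle system by the following weights, each row being normalised to total mass one.

* A token outside the block, at position $k$, is seen by all later tokens with weight $N^{-1}e^{\lambda k/N}$.
* Block token $b$ is seen by block token $a\ne b$ with weight $\zeta_{ab}E_b(\zeta)$.
* Block token $b$ is seen by all tokens after the block with weight $N^{-1}E_b(\zeta)$.

For a permutation $\pi$ of $\{0,1,2,3\}$, put $\zeta^\pi_{ab}=N^{-1}\mathbf 1_{\pi(b)<\pi(a)}$. At $\zeta=\zeta^\pi$ this is exactly the original system with $Y_a$ at position $i+\pi(a)$. So the function $\Theta(\zeta)=\mathbb E\,G(x_N^\zeta(t),Y_0)$ satisfies

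$$
\Theta(\zeta^\pi)=A(i+\pi(0)).
$$

*Derivative bounds.* Tokens before the block do not depend on $\zeta$. In every other row the total weight is at least $\delta/2$. The block therefore solves a four-particle ODE whose coefficients have bounded derivatives in the positions and in $\zeta$, uniformly in $N$. Hence the block trajectories have bounded $\zeta$-derivatives of orders one to three.

For $j>i+3$, the block enters the numerator and the denominator of $\mu_j^\zeta$ only through terms with a factor $1/N$. Let $U_n(s)=\max_{j>i+3}|D_\zeta^nx_j(s)|$. Suppose $U_1,\dots,U_{n-1}\le C/N$. The chain rule gives

$$
\|D^n_\zeta\mu_j(s)\|_{\mathcal H'}\le C\big(U_n(s)+N^{-1}\big),\qquad U_n(s)\le C\int_0^s\big(U_n+N^{-1}\big).
$$

By Gronwall's inequality and induction, $\|D_\zeta^n\mu_N\|_{\mathcal B}\le C/N$ for $n=1,2,3$. By (7) and Lemma 5, $|D^3\Theta|\le C/N$. So there is a polynomial $Q$ of degree at most two with

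$$
\Theta=Q+O(N^{-4})\quad\text{on }[0,1/N]^{12}.
$$

*Cancellation.* Define the linear functional

$$
\mathcal L(\Theta)=\sum_\pi(-1)^{\pi(0)}\binom3{\pi(0)}\Theta(\zeta^\pi).
$$

Then $\mathcal L(\Theta)=-6\Delta^3A(i)$. It remains to show that $\mathcal L$ annihilates every monomial of degree at most two. There are three cases.

* *The monomial omits the label $0$.* Fix the order of the other three labels. Summing over the position of $0$ gives $\sum_r(-1)^r\binom3r=0$.
* *It omits a label $c\ne0$.* Fix the order of the other three, and let $0$ have rank $r\in\{0,1,2\}$ among them. Summing over the position of $c$ gives $(-1)^r\big[(3-r)\binom3r-(r+1)\binom3{r+1}\big]=0$.
* *It uses all four labels.* Then it is $\zeta_{ab}\zeta_{ce}$ with $0\in\{a,b\}$. Exchanging $c$ and $e$ leaves $\mathcal L$ unchanged, and $\zeta^\pi_{ce}+\zeta^\pi_{ec}=1/N$. So $\mathcal L(\zeta_{ab}\zeta_{ce})=\mathcal L(\zeta_{ab})/(2N)=0$. ∎

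**Proof of Theorem 3(a).** For $\delta N\le i<N$ let $E(i)=N(A(i)-B_N)-S_t(i/N)$. Theorem 1 gives $\max|E|\to0$, and Lemma 10 gives $|\Delta^3E|\le CN^{-3}$.

Fix a small $\theta>0$. Take $m=\pm\lfloor\theta N\rfloor$, with the sign chosen so that $i+2m$ stays in range. For $k=m$ and $k=2m$, Newton's formula gives

$$
E(i+k)=E(i)+k\,\Delta E(i)+\tfrac12k(k-1)\,\Delta^2E(i)+O(\theta^3).
$$

Solving these two equations gives
$$|m\,\Delta E(i)|+m^2|\Delta^2E(i)|\le C(\max|E|+\theta^3).$$
Let $N\to\infty$ and then $\theta\to0$. Uniformly over the $i\ge\delta N$ at which the differences are defined,

$$
N^2\Delta A(i)-S_t'(i/N)\to0,\qquad N^3\Delta^2A(i)-S_t''(i/N)\to0 .
$$

So for large $N$, the sequence $\Delta A$ is strictly increasing while $i/N$ lies in a fixed neighbourhood of $\sigma_*$. Outside a smaller neighbourhood it has the sign of $S_t'$. This gives the U-shape and $i_N/N\to\sigma_*$. The decreasing case follows from the first limit alone. ∎

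**Proof of Theorem 3(b).** By part (a), it suffices to find $\delta>0$ such that $A(i)>A(i+1)$ for all $i\le\delta N$.

The recursion $e_n(i)=e_n(i+1)+h_{i+1}e_{n-1}(i+1)$ gives the exact identity

$$
\omega_{Ni}\Lambda_1(i)-\omega_{N,i+1}\Lambda_1(i+1)=\omega_{Ni}\Big(h_{i+1}\Lambda_2(i+1)-(e^{\lambda/N}-1)\Lambda_1(i+1)\Big).
$$

Here $p=2$, so the error in (16) is $O(i^{-1}\phi_3(z_i))$. Use (13), (17), $h_{i+1}\ge1/i$ and $|z_{i+1}-z_i|\le C$. We obtain

$$
Ni\,\big(A(i)-A(i+1)\big)\ge c\,\phi_2(z_i)-C\phi_3(z_i)-C\frac iN\phi_1(z_i).
$$

Now $z_i=a_*ty_i$ and $i/N\le Ce^{-y_i}$. By (3), the last two terms are $o(\phi_2(z_i))$ as $y_i\to\infty$. So the right side is positive when $i/N$ is small enough. ∎

**Proof of Corollary 4.** (a) As the matrices tend to $I$, the kernel $K_s$ converges in every $C^k$, uniformly in $s$. By Gronwall's inequality, so do $\chi_{s,t}$ and the density of $f_s$. Hence each $b_n(t)$ converges to its isotropic value, with a uniform bound $C^n/n!$. Therefore $S_t$ converges in $C^2[\delta,1]$. Being strictly U-shaped is an open condition in that space.

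(b) We have $b_n(t)=c_nt^n/n!+o(t^n)$ for $n=1,2$. Take $c$ small and then $t$ small, and consider the range $0\le y\le y(\delta)=c/t+O(1)$. There the bound on $b_n$ gives $\Psi\asymp t$, $\Psi'\asymp t^2$ and $|\Psi''|\le Ct^3$. Thus $R\asymp1/t$ and $|R'|\le C$. In (18) we get $D(0)<0<D(y(\delta))$. At any zero of $D$ we have $D'=R-1-R'>0$. So $D$ has exactly one zero in this range, and it is simple. ∎
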